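\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\id}{\mathrm{id}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}
\newcommand{\cB}{\mathcal{B}}

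\begin{document}
\title[Maps of Tor and derived splinters]{A short proof of Ma's theorem on maps of Tor and derived splinters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma proved that three properties of a local domain essentially of finite type over a field are equivalent: the vanishing conditions for maps of Tor, being a derived splinter, and a splitting property for primes in module-finite extensions of regular rings. We give a short proof of this theorem. The main new step attaches to a proper cover a single module-finite extension, whose splitting forces the cover to split. This step is the same in all characteristics and uses only textbook results. It replaces the passage through pseudo-rational and rational singularities, as well as the theorems of Kov\'acs and Bhatt on derived splinters.
\end{abstract}
\maketitle

\section{Introduction}

The starting point of the subject is the following theorem of Hochster and Huneke.

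\begin{theorem}[{\it cf.} Theorem 4.1 in \cite{HH95}]\label{thm:HH}
Consider maps $A\to R\to S$ of rings containing a field, where $A$ is a regular domain, $R$ is a module-finite torsion-free extension of $A$, and $S$ is regular. Then $\Tor_i^A(M,R)\to\Tor_i^A(M,S)$ is zero for all $A$-modules $M$ and all $i\geq1$.
\end{theorem}

The analogue in mixed characteristic was established by Heitmann and Ma \cite{HM18}. In \cite{Ma18}, Ma determined which local domains can take the place of the regular ring $S$ (the terminology is recalled in Section 2).

\begin{theorem}[=Theorem \ref{thm:main}; Theorem 5.5 in \cite{Ma18}]\label{thm:intro}
For a local domain $S$ essentially of finite type over a field, the following conditions are equivalent:
\begin{enumerate}
\item The vanishing conditions for maps of Tor hold for $S$.
\item The ring $S$ is a derived splinter.
\item Whenever $S=A/P$ with $A$ regular local, $B$ is a module-finite torsion-free extension of $A$, and $Q$ is a prime of $B$ over $P$, the inclusion $P\to Q$ has an $A$-linear retraction.
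\end{enumerate}
\end{theorem}

In \cite{Ma18}, the implication $(1)\Rightarrow(2)$ has two separate proofs. In characteristic $0$, one goes through local cohomology, plus closure and the Sancho de Salas sequence to show that $S$ is pseudo-rational, hence has rational singularities. One then quotes the theorem of Kov\'acs and Bhatt that rational singularities are derived splinters \cite{Kov00}, \cite{Bha12}. In characteristic $p>0$, one shows that $S$ is a splinter and quotes Bhatt's theorem that splinters are derived splinters \cite{Bha12}. The implication $(2)\Rightarrow(1)$ is deduced from a more general theorem on free complexes, which we do not reprove. That theorem uses Koll\'ar's vanishing theorem, an induction with spectral sequences, the Buchsbaum--Eisenbud criterion, the Cohen--Macaulayness of $A^+$, and Bhatt's annihilation of cohomology by finite covers. Finally, $(1)\Leftrightarrow(3)$ uses the direct summand theorem and the reductions in (4.5) of \cite{HH95}. Murayama \cite{Mur24} later extended $(1)\Leftrightarrow(2)$ to complete local rings of equal characteristic $0$, again by way of pseudo-rationality and theorems of Koll\'ar type.

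We prove the cycle $(1)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$. The main novelty is a direct proof of $(3)\Rightarrow(2)$ that does not see the characteristic. Given a projective, generically finite cover $X\to\Spec S$, we take for $B$ a cone over $X\times\mathbb{P}^{m-1}$ with $m$ large, and for $Q$ its irrelevant ideal. The factor $\mathbb{P}^{m-1}$ makes room for a Noether normalization $A$ of $B$ that maps {\it onto} $S$, with kernel $P$ of height at least two. A retraction $Q\to P$ then splits $S\to\RG(X,O_X)$, by two applications of one depth estimate.

The other two implications take a few lines each. Only $(2)\Rightarrow(1)$ needs more than textbook material, and its inputs are also inputs of \cite{Ma18}. In characteristic $0$ they are resolution of singularities, duality and Grauert--Riemenschneider vanishing. In characteristic $p$ the input is the flatness of $A^+$ over a regular domain $A$, whose proof we include. No result of \cite{Ma18}, \cite{Kov00} or \cite{Bha12} is used. In fact, Bhatt's theorem for the rings considered here becomes a consequence (Corollary \ref{cor:bhatt}).

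Several ideas are borrowed. The use of the ring $A+Q$ and of purity in Section 3 follows Theorem 4.3 in \cite{Ma18}; see also \cite{HH95} and \cite{Ran00}. Section 4 is closest to two arguments in \cite{Ma18}: Lemma 4.4 there uses the condition $\hgt P\geq2$ to split finite covers, and Theorem 5.11 there uses a Rees algebra with its degree zero part replaced by $S$ to treat quasi-Gorenstein rings. Rees algebras and bounds on the support of $H^j(X,O_X)$ also appear in Schwede's recent work \cite{Sch26} on birational maps and big Cohen--Macaulay algebras. In Section 5, the characteristic $0$ argument is Roberts' observation that a resolution of singularities yields a Cohen--Macaulay complex \cite{Rob80}, \cite{IMSW21}, applied over a regular base. The characteristic $p$ argument is the one indicated in Remark 5.6 of \cite{Ma18}; see also \cite{DT19}.

Section 2 collects definitions and standard facts. Sections 3, 4 and 5 prove $(1)\Rightarrow(3)$, $(3)\Rightarrow(2)$ and $(2)\Rightarrow(1)$, respectively. We work in the setting of Ma's theorem:
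\begin{enumerate}
\item[(a)] Rings contain a field (except in Remark \ref{rem:mixed}). Apart from absolute integral closures, they are Noetherian.
\item[(b)] Each ring of characteristic $0$ is essentially of finite type over some field.
\end{enumerate}
Ma also requires all rings to be excellent quotients of regular rings. The proof of Theorem \ref{thm:intro} is valid with or without this requirement.

\section{Definitions and Preliminaries}

We write $D(\Lambda)$ for the derived category of a ring $\Lambda$, with cohomological grading. Following \cite{Bha12}, a domain $S$ is a {\it derived splinter} if $S\to\RG(X,O_X)$ has a left inverse in $D(S)$ for every proper surjective $X\to\Spec S$. It is a {\it splinter} if this holds for every finite surjective $X\to\Spec S$.

\begin{definition}
Let $S$ be a local domain. The {\it vanishing conditions for maps of Tor} hold for $S$ if the conclusion of Theorem \ref{thm:HH} holds for every $A\to R\to S$ in which $A$ is a regular domain and $R$ is a module-finite torsion-free extension of $A$. We say that $S$ has the {\it splitting property} if it satisfies condition (3) of Theorem \ref{thm:intro}.
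\end{definition}

We need two elementary lemmas. The first is the depth estimate. The second is what Nagata's proof of Noether normalization gives when one keeps track of an ideal.

\begin{lemma}\label{lem:depth}
Let $\Lambda$ be a Cohen--Macaulay local ring, and let $N$ be a bounded above complex with finitely generated cohomology modules. Suppose that, for each $j$, all primes in $\Supp H^j(N)$ have height greater than $j$. Then $\Hom_{D(\Lambda)}(N,\Lambda)=0$.
\end{lemma}
\begin{proof}
We have $\Hom_{D(\Lambda)}(\tau_{<0}N,\Lambda)=0$, and $\tau_{\geq0}N$ is a finite iterated extension of the complexes $H^j(N)[-j]$ with $j\geq 0$. So it is enough to see that $\Ext^j_\Lambda(H^j(N),\Lambda)=0$. This holds because the annihilator of $H^j(N)$ has height, and hence grade, greater than $j$.
\end{proof}

\begin{lemma}\label{lem:noether}
Let $R$ be a finitely generated algebra over a field $k$, and let $Q$ be a proper ideal. Suppose that the $k$-algebra $R/Q$ is generated by $e$ elements, where $e\leq\dim R$. Then $R$ is module-finite over a polynomial $k$-subalgebra that maps onto $R/Q$.
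\end{lemma}
\begin{proof}
Consider lists $z_1,\dots,z_N\in R$, with $N\geq e$, such that $R$ is module-finite over $k[z_1,\dots,z_N]$, the images of $z_1,\dots,z_e$ generate $R/Q$, and $z_i\in Q$ for $i>e$. A suitable set of generators of $R$ is such a list. Take one with $N$ minimal, and suppose that it satisfies a nonzero polynomial relation $f$. Then $N>\dim R\geq e$, so $z_N\in Q$. For $t>\deg f$, the relation shows that $z_N$ is integral over the algebra generated by the elements $z_i-z_N^{t^i}$, $i<N$. These are congruent to the $z_i$ modulo $Q$, so they form a shorter list of the same kind. Hence $z_1,\dots,z_N$ are algebraically independent.
\end{proof}

The next two classical theorems are needed only in Section 5.

\begin{theorem}[\cite{Hir64}, \cite{GR70}, \cite{Har66}]\label{thm:GR}
Let $A\subseteq R$ be a module-finite extension of domains essentially of finite type over a field of characteristic $0$, with $A$ regular. There is a proper birational map $Z\to\Spec R$ with $Z$ regular. If $\omega_Z$ and $\omega_A$ denote the line bundles of top-degree differential forms, then $H^j(Z,\omega_Z)=0$ for $j>0$, and
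\[
\RG(Z,O_Z)\cong\mathbf{R}\!\Hom_A(\RG(Z,\omega_Z),\omega_A).
\]
\end{theorem}

The three assertions are resolution of singularities, Grauert--Riemenschneider vanishing, and Grothendieck duality for the proper, generically finite map $Z\to\Spec A$. Each follows from the case of varieties by localization.

For a domain $A$, let $A^+$ be its integral closure in an algebraic closure of its fraction field.

\begin{theorem}[\cite{HH92}, \cite{HL07}]\label{thm:flat}
If $A$ is a regular domain of characteristic $p>0$, then $A^+$ is flat over $A$.
\end{theorem}

A proof is recalled at the end of the paper.

\section{From vanishing of Tor to the splitting property}

In this section we prove $(1)\Rightarrow(3)$. The direct summand theorem is not needed.

\begin{proposition}\label{prop:13}
If the vanishing conditions for maps of Tor hold for a local domain $S$, then $S$ has the splitting property.
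\end{proposition}
\begin{proof}
Let $A,P,B,Q$ be as in Theorem \ref{thm:intro} (3). The subring $R=A+Q$ of $B$ is module-finite and torsion-free over $A$, and $R/Q=S$. We have a commutative diagram with exact rows
\[
\begin{CD}
0@>>>P@>{x\mapsto(x,-x)}>>A\oplus Q@>{+}>>R@>>>0\\
@. @| @VV{\mathrm{pr}_1}V @VVV @.\\
0@>>>P@>>>A@>>>S@>>>0.
\end{CD}
\]
For any $A$-module $M$, the connecting map $\Tor_1^A(M,R)\to M\otimes_AP$ of the top row factors through $\Tor_1^A(M,R)\to\Tor_1^A(M,S)$, which is zero. So the top row is pure exact. It splits because $R$ is finitely presented (Theorem 7.14 in \cite{Mat86}). Thus there are $A$-linear maps $\alpha\colon A\to P$ and $\beta\colon Q\to P$ with $\alpha(x)-\beta(x)=x$ for all $x\in P$. In other words, $\beta(x)=(\alpha(1)-1)x$. Since $A$ is local and $\alpha(1)\in P$, the element $\alpha(1)-1$ is a unit, and $(\alpha(1)-1)^{-1}\beta$ is a retraction of $P\to Q$.
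\end{proof}

\section{From the splitting property to derived splinters}

In this section we prove $(3)\Rightarrow(2)$. Let $(S,\n)$ be a local domain essentially of finite type over a field $k$, with fraction field $K$. Fix a subalgebra $S_0=k[s_1,\dots,s_e]$ whose localization at $\n\cap S_0$ is $S$. The subscript $0$ will always indicate an object before localization.

\begin{lemma}\label{lem:CM}
If $S$ has the splitting property, then $S$ is Cohen--Macaulay.
\end{lemma}
\begin{proof}
Let $T\subseteq S_0$ be a Noether normalization, and map the polynomial ring $S_0[x]=S_0[x_1,\dots,x_e]$ to $S$ by $x_i\mapsto s_i$. Let $A$ be the localization of $T[x]$ at the preimage of $\n$, and let $R=S_0[x]\otimes_{T[x]}A$. Then $R$ is a module-finite domain extension of $A$. Both $A$ and $R$ map onto $S$, with kernels $P$ and $Q$, say, so $R=A+Q$. A retraction $\rho\colon Q\to P$ gives a well-defined $A$-linear map $R\to A$, $a+q\mapsto a+\rho(q)$, compatible with the maps to $S$.

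Hence the localization map $S_0\to S$ factors $T$-linearly as $S_0\to R\to A\to S$. As $A$ is flat over $T$, the map $\Tor_1^T(M,S_0)\to\Tor_1^T(M,S)$ is zero for every $T$-module $M$. But its image generates its target over $S$. So $S$ is flat over the regular ring $T$, with zero-dimensional fibres, and is therefore Cohen--Macaulay.
\end{proof}

The splitting property produces maps that are linear over a regular ring $A$. The next lemma makes them linear over $S$.

\begin{lemma}\label{lem:linear}
Suppose that $S=A/P$ is Cohen--Macaulay, with $A$ regular local. Let $C$ be a bounded complex of $S$-modules with finitely generated cohomology such that
\begin{equation}\label{eq:support}
H^j(C)_\q=0\quad\text{for all $\q\in\Spec S$ and all $j>\hgt\q$.}
\end{equation}
Then every morphism $\sigma\colon C\to S$ in $D(A)$ comes from a morphism in $D(S)$.
\end{lemma}
\begin{proof}
Let $\mu\colon S\Lot_AC\to C$ be the multiplication map, viewed in $D(S)$ through the left factor. In $D(A)$ it has the section $\eta\colon C\to S\Lot_AC$ induced by $A\to S$. By adjunction, $\sigma=\sigma'\eta$ for some $\sigma'\colon S\Lot_AC\to S$ in $D(S)$. Form an exact triangle in $D(S)$,
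\[
N\to S\Lot_AC\xrightarrow{\mu}C\to N[1].
\]
Each $H^j(\mu)$ is surjective, so $H^j(N)=\ker H^j(\mu)$.

Let $\q$ be a prime of $S$, and let $j\geq\hgt\q$. By \eqref{eq:support}, $C_\q$ has no cohomology above degree $j$. Right exactness of the tensor product gives
\[
H^j(S\Lot_AC)_\q=S\otimes_AH^j(C)_\q=H^j(C)_\q,
\]
so $H^j(N)_\q=0$. Lemma \ref{lem:depth} now shows that $\Hom_{D(S)}(N,S)=0$. Hence $\sigma'=\tau\mu$ for some $\tau\colon C\to S$ in $D(S)$. In $D(A)$ we have $\tau=\tau\mu\eta=\sigma'\eta=\sigma$.
\end{proof}

We come to the main construction.

\begin{lemma}\label{lem:cone}
Let $X_0\subseteq\mathbb{P}^r_{S_0}$ be an integral closed subscheme that dominates $\Spec S_0$. Put $X=X_0\times_{S_0}S$ and $C=\RG(X,O_X)$, and let $u\colon S\to C$ be the natural map. Then there are a regular local ring $A$, essentially of finite type over $k$, with $S=A/P$ and $\hgt P\geq2$, a module-finite domain extension $R$ of $A$, a prime $Q$ of $R$ over $P$, and a commutative square in $D(A)$
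\begin{equation}\label{eq:square}
\begin{CD}
S@>{\delta}>>P[1]\\
@V{u}VV @VVV\\
C@>{\partial}>>Q[1].
\end{CD}
\end{equation}
Here $\delta$ is the connecting map of $0\to P\to A\to S\to0$, and the right-hand map is induced by the inclusion $P\subseteq Q$.
\end{lemma}
\begin{proof}
By Serre vanishing, there is a very ample line bundle $L$ on $X_0$ such that $H^j(X_0,L^n)=0$ for all $j,n\geq1$. Put $m=e+2$ and
\[
\cB=\Sym(L^{\oplus m})=\bigoplus_{n\geq0}L^n\otimes_kk[y_1,\dots,y_m]_n.
\]
Let $Q_0=H^0(X_0,\cB_{>0})$ and $R_0=S_0\oplus Q_0\subseteq H^0(X_0,\cB)$. The ring $H^0(X_0,\cB)$ is the section ring of the very ample bundle $L\boxtimes O(1)$ on the integral projective $S_0$-scheme $X_0\times_k\mathbb{P}_k^{m-1}$. It is therefore a domain, module-finite over the homogeneous coordinate ring. Since $R_0$ lies between these two rings, it is a domain finitely generated over $k$.

If $\ell$ is a nonzero section of $L$, then $\ell y_1,\dots,\ell y_m\in R_0$ are algebraically independent over $S_0$. Hence $\dim R_0\geq\dim S_0+e+2$. By Lemma \ref{lem:noether}, $R_0$ is module-finite over a polynomial ring $A_0$ that maps onto $R_0/Q_0=S_0$. The kernel $P_0=A_0\cap Q_0$ has height $\dim R_0-\dim S_0\geq2$.

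Taking \v{C}ech complexes for a finite affine cover of $X_0$, we get a commutative diagram of complexes of $A_0$-modules with exact rows:
\[
\begin{CD}
0@>>>P_0@>>>A_0@>>>S_0@>>>0\\
@. @VVV @VVV @VVV @.\\
0@>>>\check{C}(\cB_{>0})@>>>\check{C}(\cB)@>>>\check{C}(O_{X_0})@>>>0.
\end{CD}
\]
Here $A_0$ acts on the right-hand column through $S_0$. By the choice of $L$, the map $Q_0\to\check{C}(\cB_{>0})$ is a quasi-isomorphism. Let $A$ be the localization of $A_0$ at the preimage of $\n$, and let $P,R,Q$ be obtained from $P_0,R_0,Q_0$ by applying $-\otimes_{A_0}A$. This localization turns the right-hand column into $u$, and the connecting maps of the two rows give \eqref{eq:square}.
\end{proof}

\begin{theorem}\label{thm:32}
If $S$ has the splitting property, then $S$ is a derived splinter.
\end{theorem}
\begin{proof}
Let $Y\to\Spec S$ be proper and surjective. To split $S\to\RG(Y,O_Y)$, it is enough to split $S\to\RG(X,O_X)$ for some $S$-scheme $X$ that maps to $Y$. By Chow's lemma we may thus assume that $Y$ is closed in $\mathbb{P}^r_S$. Choose a closed point of the generic fibre $Y_K$, and let $X_0$ be its closure in $\mathbb{P}^r_{S_0}$, with the reduced structure. Then $X=X_0\times_{S_0}S$ is an integral closed subscheme of $Y$ whose function field is finite over $K$. We will split $u\colon S\to C=\RG(X,O_X)$.

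For a prime $\q$ of $S$, the dimension inequality (Theorem 15.5 in \cite{Mat86}) gives $\dim(X\times_SS_\q)\leq\hgt\q$. Cohomology vanishes above the dimension, so $C$ satisfies \eqref{eq:support}.

Take $A,P,R,Q$ as in Lemma \ref{lem:cone}. If a prime $\p$ of $A$ lies in the support of $H^j(C[-1])=H^{j-1}(C)$, then $\p\supseteq P$ and
\[
\hgt\p\geq\hgt(\p/P)+\hgt P\geq(j-1)+2>j.
\]
Hence $\Hom_{D(A)}(C,A[1])=0$ by Lemma \ref{lem:depth}.

The splitting property provides a retraction $\rho\colon Q\to P$. By \eqref{eq:square}, the map $\gamma=\rho[1]\circ\partial\colon C\to P[1]$ satisfies $\gamma u=\delta$. Consider the exact triangle
\[
A\to S\xrightarrow{\delta}P[1]\to A[1].
\]
Since $\Hom_{D(A)}(C,A[1])=0$, we can write $\gamma=\delta\sigma$ with $\sigma\colon C\to S$ in $D(A)$. Then $\delta(\sigma u-\id_S)=0$, so $\sigma u-\id_S$ factors through an $A$-linear map $S\to A$. Every such map is zero, because $A$ is a domain and $P\neq0$. Thus $\sigma u=\id_S$.

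By Lemmas \ref{lem:CM} and \ref{lem:linear}, $\sigma$ comes from a morphism $\tau\colon C\to S$ in $D(S)$. The endomorphism $\tau u$ of the $S$-module $S$ is the identity as a map of $A$-modules, so it is the identity.
\end{proof}

\section{Main results}

It remains to prove $(2)\Rightarrow(1)$. The point is that each class in a higher Tor module dies on a proper cover.

\begin{proposition}\label{prop:kill}
Let $A\subseteq R$ be a module-finite extension of domains with $A$ regular. Let $M$ be any $A$-module, and let $\xi\in\Tor_i^A(M,R)$ with $i\geq1$. Then there is a proper surjective map $Z\to\Spec R$ such that $\xi$ maps to zero in $H^{-i}(M\Lot_A\RG(Z,O_Z))$. In characteristic $p>0$, this map can be chosen finite.
\end{proposition}
\begin{proof}
{\it Characteristic $0$.} Take $Z$ as in Theorem \ref{thm:GR}. Since $A$ is regular, the finitely generated $A$-module $H^0(Z,\omega_Z)\cong\RG(Z,\omega_Z)$ has a finite resolution $F_\bullet$ by finitely generated projective modules. Then $\RG(Z,O_Z)\cong\Hom_A(F_\bullet,\omega_A)$ is a bounded complex of projective modules in degrees $\geq0$. So $M\Lot_A\RG(Z,O_Z)$ has no cohomology in negative degrees.

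{\it Characteristic $p>0$.} The ring $A^+=R^+$ is the directed union of its module-finite $R$-subalgebras $R'$. By Theorem \ref{thm:flat}, $\varinjlim\Tor_i^A(M,R')=\Tor_i^A(M,A^+)=0$. So we can take $Z=\Spec R'$ with $R'$ large enough.
\end{proof}

\begin{theorem}\label{thm:main}
For a local domain $S$ essentially of finite type over a field, the following conditions are equivalent:
\begin{enumerate}
\item The vanishing conditions for maps of Tor hold for $S$.
\item The ring $S$ is a derived splinter.
\item The ring $S$ has the splitting property.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{prop:13} gives $(1)\Rightarrow(3)$, and Theorem \ref{thm:32} gives $(3)\Rightarrow(2)$. Assume (2), and consider $A\to R\to S$, where $R$ is a module-finite torsion-free extension of the regular domain $A$. The kernel of $R\to S$ contains a minimal prime $\p$ of $R$. As $\p$ consists of zerodivisors, $\p\cap A=0$. We may therefore replace $R$ by $R/\p$ and assume that $R$ is a domain.

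Given $\xi\in\Tor_i^A(M,R)$ with $i\geq1$, choose $Z$ as in Proposition \ref{prop:kill}. Then $X=Z\times_RS$ is proper and surjective over $\Spec S$, and we have a commutative square
\[
\begin{CD}
\Tor_i^A(M,R)@>>>H^{-i}(M\Lot_A\RG(Z,O_Z))\\
@VVV @VVV\\
\Tor_i^A(M,S)@>>>H^{-i}(M\Lot_A\RG(X,O_X)).
\end{CD}
\]
The top map kills $\xi$, and the bottom map is split injective by (2). Hence the left map kills $\xi$.
\end{proof}

In characteristic $p$ we recover the following case of Bhatt's theorem \cite{Bha12}. Another proof of that theorem is given in the final remark of \cite{Ma18}.

\begin{corollary}\label{cor:bhatt}
A local splinter essentially of finite type over a field of characteristic $p>0$ is a derived splinter.
\end{corollary}
\begin{proof}
In characteristic $p$, the cover $X$ in the proof of $(2)\Rightarrow(1)$ is finite. So a splinter satisfies (1), and hence (2).
\end{proof}

\begin{remark}\label{rem:mixed}
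In condition (3) the ring $A$ contains a field, as it does in the proof in \cite{Ma18}. When $S$ has characteristic $p$, one may also allow $A$ to be an excellent regular local ring of mixed characteristic. For this one quotes Bhatt's theorem that the $p$-adic completion $\widehat{A^+}$ is then flat over $A$ (Section 5 of \cite{Bha20}). Indeed, let $S$ be a derived splinter, and let $A\to R\to S$ be as above, with $R$ a domain. The map $R\to S^+$ extends to $R^+=A^+$, and it factors through $\widehat{A^+}$ because $pS^+=0$. Since $S\to S^+$ is a direct limit of split maps, $\Tor_1^A(M,R)\to\Tor_1^A(M,S)$ is zero. The proof of Proposition \ref{prop:13} now applies unchanged.
\end{remark}

We close with a proof of Theorem \ref{thm:flat}, so that the proof of Theorem \ref{thm:main} in characteristic $p$ rests on textbook results alone. The argument is that of Huneke and Lyubeznik \cite{HL07}, with their equational lemma phrased in the manner of Artin--Schreier theory. No novelty is claimed for it.

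\begin{proof}[Proof of Theorem \ref{thm:flat}]
The formation of $A^+$ commutes with localization. So we may assume that $(A,\m)$ is local of dimension $d\geq1$ and, by induction on $d$, that $(A^+)_\q$ is flat for all primes $\q\neq\m$.

It suffices to show that $H^j_\m(A^+)=0$ for $j<d$. Indeed, this gives $\Tor_i^A(A/\m,A^+)\cong\Ext_A^{d-i}(A/\m,A^+)=0$ for $i\geq1$. Hence $\Tor_i^A(\kappa(\q),A^+)=0$ for all residue fields $\kappa(\q)$ and all $i\geq1$. The inclusions $A/\q\subseteq\kappa(\q)$ and prime filtrations then give $\Tor_i^A(-,A^+)=0$ for $i\geq1$, by descending induction from $i=d+1$.

Let $\xi\in H^j_\m(A^+)$ with $j<d$. It comes from $H^j_\m(R)$ for some module-finite $A$-subalgebra $R\subseteq A^+$. For each larger such subalgebra $R'$, let $I(R')$ be the image of $\Ext_A^{d-j}(R',A)\to\Ext_A^{d-j}(R,A)$. If $\q\neq\m$, then $R_\q\to(A^+)_\q$ factors through a finite free $A_\q$-module, by flatness. The same is then true of $R_\q\to R'_\q$ for large $R'$, so that $I(R')_\q=0$. The closed sets $\Supp I(R')$ shrink as $R'$ grows. Since $\Spec A$ is Noetherian, one of them is contained in $\{\m\}$. For this $R'$, local duality shows that the image of $H^j_\m(R)$ in $H^j_\m(R')$ has finite length.

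The image of $H^j_\m(R)$ in $H^j_\m(A^+)$ therefore has finite length. It contains $\xi$ and is stable under Frobenius. Hence $g(\xi)=0$ for some additive polynomial
\[
g(z)=z^{p^s}+a_1z^{p^{s-1}}+\dots+a_sz,\qquad a_i\in A.
\]
Let $g$ act on the \v{C}ech complex of $A^+$ on a system of parameters. Its terms are sums of rings $(A^+)_x$ with $x\neq0$, each integrally closed in the same algebraically closed field. On each of these rings $g$ is surjective, with the same kernel $V\subseteq A^+$, the group of roots of $g$. The kernel complex is thus the augmented cochain complex of a $(d-1)$-simplex with coefficients in $V$, which is exact. So $g$ is bijective on $H^j_\m(A^+)$, and $\xi=0$.
\end{proof}

\end{document}
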